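\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite,enumerate}

\title{Additive codes of distance four\\ beyond the exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\ef{\mathbb{F}}
\def\qz{\mathbb{Q}}
\def\BB{\mathcal{B}}
\def\sm{\setminus}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\maketitle

\begin{abstract}
For every $q=2^h\geq 4$ and all large $r$ we construct additive $[n,n-r,4]_q$-codes of length $n\geq q^{0.7346\,r}.$ The longest known linear codes come from caps, and their exponent tends to $2/3$ as $q$ grows. The main tool is a theorem, valid in every characteristic, which lifts additive codes of distance $4$ from one alphabet to all larger ones with a bounded loss in the exponent.
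\end{abstract}

\section{Introduction}

A basic question about additive codes is how much can be gained by giving up linearity over the alphabet. We study it for long codes of minimum distance $4.$ In the linear case this is the problem of the largest caps in projective spaces.

\begin{Definition}
\label{codedef}
Let $\ell$ be a prime power and $q=\ell^h.$ An {\em $\ef_\ell$-linear $[n,k,d]_q$-code} is an $\ef_\ell$-subspace of $(\ef_\ell^h)^n$ with $q^k$ elements, in which every nonzero word has at least $d$ nonzero entries. When $\ell$ is prime the code is called {\em additive}.

Let $m_\ell(h,N)$ be the largest length of such a code with $d=4$ and codimension at most $N$ over $\ef_\ell.$ The {\em exponent} is
$$\gamma_\ell(h)=\limsup_{N\to\infty}\frac{\log_\ell m_\ell(h,N)}{N}.$$
\end{Definition}

The redundancy $r=n-k$ equals $N/h$ when the codimension is $N.$ Exponent $\gamma$ therefore means length about $q^{\gamma r}.$ Throughout we put
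$$\beta=\log_2 3-\tfrac23=0.91829\ldots$$
The main theorem is as follows.

\begin{Theorem}
\label{maintheorem}
Let $q=2^h\geq 4$ and
$$\lambda_q=\frac{4(q-2)}{5q-12}\,\beta .$$
There is a constant $C_q$ such that $m_2(h,N)\geq 2^{\lambda_qN-C_q\sqrt N}$ for all large $N.$
In particular $\gamma_2(h)>\frac45\beta>0.7346$ for every $h.$
\end{Theorem}

The search for optimal additive quaternary codes began with Blokhuis and Brouwer~\cite{BB}. For short lengths it has been pursued by geometric arguments and computer search, as in the proof by Bierbrauer, Bartoli, Faina, Marcugini and Pambianco~\cite{BBFMP} that no $[15,5,9]_4$-code exists. Additive codes can be better than linear ones. An example of distance $4$ is the $[22,17.5,4]_4$-code of~\cite{BMP}, and Kurz~\cite{Kurz} gives infinite series of fixed dimension and large distance.

For distance $4$ and large redundancy, the longest additive codes in the literature are, as far as we know, the linear codes obtained from caps (see the survey~\cite{BE}). Products of elliptic quadrics have exponent $2/3$~\cite{Muk}. Edel and Bierbrauer~\cite{EB} improved this to $\frac16\log_q(q^4+q^2-1),$ which tends to $2/3$ as $q\to\infty.$ For $q=4,$ Glynn's cap~\cite{Glynn} gives about $0.69.$ These values are collected in~\cite[Section II]{YD}. The table compares them with Theorem~\ref{maintheorem}.

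$$\begin{array}{c||c|c|c|c|c}
q & 4 & 8 & 16 & 32 & \to\infty \\ \hline
\mbox{linear, known} & 0.69 & 0.668 & 0.667 & 0.667 & 2/3 \\
\mbox{additive, } \lambda_q & 0.918 & 0.787 & 0.756 & 0.745 & 0.7346
\end{array}$$

Over every field of even order $q\geq 4$ the additive codes are thus longer than the known linear codes by a factor exponential in $r,$ and the gain in the exponent does not disappear as $q$ grows. Yekhanin~\cite{Y} has recently reached exponent $1$ with codes that are not closed under addition. Additive codes cannot do this, since $\gamma_2(h)\leq\beta$ for all $h\geq 2$ (Proposition~\ref{quatprop}).

The column $q=4$ is a translation of known results on tricolored sum-free sets. The substance of this paper is the passage to larger alphabets, which works over every ground field.

\begin{Theorem}
\label{lifttheorem}
Let $1\leq g<h,$ $Q=\ell^g$ and $q=\ell^h.$ Then
$$\gamma_\ell(g)\ \geq\ \gamma_\ell(h)\ \geq\ \frac{q-\ell}{q+q/Q-\ell-1}\,\gamma_\ell(g)\ \geq\ \frac{Q}{Q+1}\,\gamma_\ell(g).$$
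\end{Theorem}

The case $g=1$ says that the additive problem over an arbitrary finite field is governed by the cap problem over its prime field.

\begin{Corollary}
\label{primecor}
Let $p$ be a prime and $\gamma_p(1)$ the exponent of the largest caps in $\PG(N-1,p).$ For every $h$ the exponent of additive codes of distance $4$ over $\ef_{p^h}$ lies between $\frac{p}{p+1}\gamma_p(1)$ and $\gamma_p(1).$
\end{Corollary}

Theorem~\ref{maintheorem} also carries over to quantum codes. There the codes derived from caps (see~\cite{qcaps} for the quaternary case) have a coefficient tending to $3/2$ in place of the $1/\lambda_q<1.362$ below.

\begin{Corollary}
\label{quantcor}
Let $t\geq 1$ and $q=4^t.$ There are arbitrarily long pure stabilizer codes $[[n,k,4]]$ on qudits of dimension $2^t$ with
$n-k\leq(1/\lambda_q+o(1))\log_{2^t}n.$
\end{Corollary}

The geometric form of Theorem~\ref{maintheorem} reads:

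\begin{Theorem}
\label{geomtheorem}
For fixed $h\geq 2,$ $q=2^h$ and large $N,$ the space $\PG(N-1,2)$ contains at least $2^{\lambda_qN-C_q\sqrt N}$ subspaces $\PG(h-1,2),$ any three of which are in general position.
\end{Theorem}

The proof projects the alphabet onto all its factor spaces of dimension $g$ and uses a good code over the small alphabet in each of them. A dependency then forces many equalities between the labels of the three coordinates involved. An outer code, which is linear over the rationals and not over $\ef_\ell,$ turns these equalities into an arithmetic progression, and Behrend's sphere argument~\cite{Behrend} excludes the progression. Finally a Reed--Solomon check matrix saves the space taken by factor spaces which a dependency cannot see. The use of Behrend's argument against triangles of equalities is due to Ruzsa and Szemer\'edi~\cite{RS}; for $\ell=2,$ $g=1,$ $h=2$ our outer code is essentially their construction.

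\section{Some basic facts}
\label{basicsection}

\begin{Definition}
\label{systemdef}
An {\em $(h,N)$-system} of size $n$ over $\ef_\ell$ is a family of $n$ linear maps $H_i:\ef_\ell^h\to\ef_\ell^N$ such that
$$H_{i_1}(s_1)+\dots+H_{i_j}(s_j)\neq 0$$
whenever $1\leq j\leq 3,$ the indices are distinct and all the vectors $s_1,\dots,s_j$ are nonzero.
\end{Definition}

The $H_i$ are the column blocks of a check matrix, so $m_\ell(h,N)$ is the largest size of an $(h,N)$-system. Their images are subspaces $\PG(h-1,\ell)$ of $\PG(N-1,\ell),$ any three of them in general position. This shows that Theorems~\ref{maintheorem} and~\ref{geomtheorem} are equivalent. Restricting all maps to a subspace of $\ef_\ell^h$ and considering the values at one nonzero vector, we see that
\begin{equation}
\label{monotone}
m_\ell(h,N)\leq m_\ell(g,N)\leq\ell^N\qquad\mbox{for }1\leq g\leq h.
\end{equation}

\begin{Lemma}
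\label{innerlemma}
Let $(\varphi_u)$ be a $(g,N)$-system. Suppose that $e_1+e_2+e_3=0$ and
$$\varphi_{u_1}(e_1)+\varphi_{u_2}(e_2)+\varphi_{u_3}(e_3)=0.$$
If $e_1\neq 0$ and $e_2\neq 0,$ then $u_1=u_2.$
\end{Lemma}

\begin{proof}
Assume $u_1\neq u_2.$ If $u_3$ differs from both, the equation is a forbidden relation on two or three indices. If $u_3=u_1,$ it reads $\varphi_{u_1}(-e_2)+\varphi_{u_2}(e_2)=0,$ which is forbidden too. The case $u_3=u_2$ is symmetric.
\end{proof}

A {\em tricolored sum-free set} in $\ef_2^N$ is a family of triples $(a_i,b_i,c_i)$ such that $a_i+b_j+c_k=0$ if and only if $i=j=k.$ Let $T(N)$ be the largest size of such a family. We use the following result.

\begin{Theorem}[{\cite[Theorem 4.14]{BCCGNSU}}, {\cite[Theorem 2]{KSS}}]
\label{knowntheorem}
As $N\to\infty$ we have
$$2^{\beta N-O(\sqrt N)}\leq T(N)\leq 3\cdot 2^{\beta N}.$$
\end{Theorem}

The upper bound comes from the polynomial method of Croot--Lev--Pach and Ellenberg--Gijswijt~\cite{EG}. The construction behind the lower bound goes back to Coppersmith and Winograd~\cite{CW}, as was pointed out by Fu and Kleinberg~\cite{FK}.

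\begin{Proposition}
\label{quatprop}
We have $T(N-2)\leq m_2(2,N)\leq T(N).$ Consequently $m_2(2,N)\geq 2^{\beta N-O(\sqrt N)},$ and $\gamma_2(h)\leq\beta$ for all $h\geq 2.$
\end{Proposition}

\begin{proof}
Given a $(2,N)$-system, the triples $(H_i(1,0),H_i(0,1),H_i(1,1))$ are tricolored sum-free by Lemma~\ref{innerlemma}.

Conversely, given a tricolored sum-free set in $\ef_2^{N-2},$ put
$$H_i(x,y)=(x,\ y,\ xa_i+yb_i).$$
In a vanishing sum as in Definition~\ref{systemdef}, the first two coordinates show that the vectors $s_1,\dots,s_j$ add up to $0.$ Hence $j\neq 1.$ If $j=2$ the two vectors are equal, and we obtain $a_i=a_k,$ $b_i=b_k$ or $c_i=c_k$ with $i\neq k.$ In the first case $a_i+b_k+c_k=0,$ which is impossible, and the other two cases are alike. If $j=3$ the vectors are the three nonzero elements of $\ef_2^2,$ and we obtain $a_i+b_k+c_l=0$ with distinct indices, again impossible.

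The last two claims follow from Theorem~\ref{knowntheorem} and~(\ref{monotone}).
\end{proof}

\section{The geometric setting}
\label{settingsection}

Fix $\ell$ and $1\leq g<h.$ Put $V=\ef_\ell^h,$ $q=\ell^h$ and $a=\ell^{h-g}.$

\begin{Definition}
\label{blockdef}
Let $\BB$ be the set of all subspaces of codimension $g$ in $V,$ and $B=|\BB|.$ For each $K\in\BB$ fix a linear map $\pi_K:V\to\ef_\ell^g$ with kernel $K.$ For $0\neq s\in V$ let
$$Z(s)=\{K\in\BB : s\in K\}.$$
\end{Definition}

\begin{Lemma}
\label{countlemma}
Each nonzero vector of $V$ lies in the same number $z$ of members of $\BB,$ and each $2$-dimensional subspace of $V$ lies in the same number $z'$ of them. We have $z'\leq z<B$ and
$$\frac{B-z}{B-z'}=\frac{q-\ell}{q+a-\ell-1}.$$
\end{Lemma}

\begin{proof}
The group $GL(V)$ is transitive on nonzero vectors and on ordered pairs of independent vectors. Each $K\in\BB$ has $a$ elements. Double counting gives
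$$z=B\,\frac{a-1}{q-1},\qquad z'=B\,\frac{(a-1)(a-\ell)}{(q-1)(q-\ell)}.$$
It follows that
$$B-z=B\,\frac{q-a}{q-1},\qquad B-z'=B\,\frac{(q-a)(q+a-\ell-1)}{(q-1)(q-\ell)}.\qedhere$$
\end{proof}

\begin{Definition}
\label{sunflowerdef}
A {\em sunflower} is a triple $(Z_1,Z_2,Z_3)$ of $z$-element subsets of $\BB$ such that
$Z_1\cap Z_2=Z_1\cap Z_3=Z_2\cap Z_3.$ The case $Z_1=Z_2=Z_3$ is allowed.

Three tuples $u^1,u^2,u^3$ indexed by $\BB$ {\em fit} the sunflower if, for all $i\neq j,$
$$u^i_K=u^j_K\qquad\mbox{whenever }K\notin Z_i\cup Z_j.$$
\end{Definition}

\begin{Lemma}
\label{sunflowerlemma}
If $s_1,s_2,s_3\in V$ are nonzero and have sum $0,$ then the triple $(Z(s_1),Z(s_2),Z(s_3))$ is a sunflower.
\end{Lemma}

\begin{proof}
A subspace which contains two of the $s_i$ contains the third.
\end{proof}

\section{The outer code}
\label{outersection}

We need a large set of $\BB$-tuples over an alphabet of size $M$ in which only equal triples fit a sunflower. If $u^1$ and $u^2$ agree outside a set $Z$ of size $z,$ then $u^1,u^2,u^2$ fit the sunflower $(Z,Z,Z).$ Such a set therefore has minimum distance greater than $z,$ and so at most $M^{B-z}$ elements. We show that this Singleton bound can almost be attained.

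Number the members of $\BB$ by $\nu(K)\in\{1,\dots,B\}$ and put
$$\Lambda=\Bigl\{x\in\qz^{\BB} : \sum_{K\in\BB}\nu(K)^i\,x_K=0\ \mbox{ for }0\leq i<z\Bigr\}.$$
By the Vandermonde determinant, a vector of $\Lambda$ with at most $z$ nonzero entries is zero.

\begin{Lemma}
\label{formlemma}
For every sunflower $\Sigma$ there is a positive semidefinite quadratic form $f_\Sigma$ on $\qz^\BB$ with integer coefficients which has the following property. If $x^1,x^2,x^3$ lie in one coset of $\Lambda$ and fit $\Sigma,$ then
$$f_\Sigma(x^2)+f_\Sigma(x^3)-2f_\Sigma(x^1)\geq 0,$$
with equality only if $x^1=x^2=x^3.$
\end{Lemma}

\begin{proof}
Let $\Sigma=(Z_1,Z_2,Z_3),$ let $Z_0$ be the common intersection and put $P_i=Z_i\sm Z_0.$ The sets $Z_0,P_1,P_2,P_3$ are pairwise disjoint. Write $x|P$ for the restriction of a vector $x$ to $P\subseteq\BB.$

For $j=2,3$ let $\Lambda_j$ consist of the vectors of $\Lambda$ with support in $Z_1\cup Z_j.$ If $x\in\Lambda_j$ and $x|P_j=0,$ then $x$ has support in $Z_1,$ and so $x=0.$ Restriction to $P_j$ is therefore injective on $\Lambda_j.$ Hence there is a linear map $A_j:\qz^{P_j}\to\qz^{P_1}$ such that
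$$A_j(x|P_j)=x|P_1\qquad\mbox{for all }x\in\Lambda_j.$$
Define $\Psi:\qz^\BB\to\qz^{P_1}$ by
$$\Psi(x)=A_2(x|P_2)-A_3(x|P_3).$$
Choose a positive integer $D$ such that the matrix of $D\Psi$ is integral, and let $f_\Sigma(x)=\Vert D\Psi(x)\Vert^2,$ using the Euclidean norm. If $P_1$ is empty, $f_\Sigma$ is the zero form.

Let $x^1,x^2,x^3$ be as in the statement, and put $\delta=x^2-x^1,$ $\epsilon=x^3-x^1.$ As the triple fits $\Sigma,$ we have $\delta\in\Lambda_2$ and $\epsilon\in\Lambda_3.$ In particular $\delta|P_3=0$ and $\epsilon|P_2=0.$ Moreover $x^2$ and $x^3$ agree on $P_1,$ which is disjoint from $Z_2\cup Z_3.$ Thus $\delta|P_1=\epsilon|P_1;$ call this vector $\xi.$ We obtain
$$\Psi(\delta)=\xi,\qquad\Psi(\epsilon)=-\xi .$$
The parallelogram law now gives
$$f_\Sigma(x^2)+f_\Sigma(x^3)-2f_\Sigma(x^1)=2D^2\Vert\xi\Vert^2.$$
If $\xi=0,$ then $\delta$ has support in $Z_2$ and $\epsilon$ has support in $Z_3.$ Both lie in $\Lambda,$ so both are zero.
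\end{proof}

\begin{Proposition}
\label{outerprop}
There is a constant $C,$ depending only on $\ell,g,h,$ with the following property. For every set $\Omega$ of size $M\geq 2$ there is a subset $U\subseteq\Omega^\BB$ of size
$$|U|\geq M^{B-z}\,2^{-C\sqrt{\log_2M}}$$
such that any three elements of $U$ which fit a sunflower are equal.
\end{Proposition}

\begin{proof}
Let $k=\lceil\sqrt{\log_2M}\,\rceil$ and $R=\lfloor M^{1/k}\rfloor.$ Then
$$M2^{-k}\leq R^k\leq M\qquad\mbox{and}\qquad\log_2R\leq k.$$
Identify $R^k$ of the elements of $\Omega$ with the column vectors in $\{0,\dots,R-1\}^k.$ A $\BB$-tuple $u$ of such elements is a matrix with rows $x_1,\dots,x_k\in\{0,\dots,R-1\}^\BB.$ There are $R^{kB}$ such matrices. Sort them into classes according to the following data.
\begin{enumerate}[\rm(1)]
\item The $kz$ integers $\sum_K\nu(K)^i\,x_{b,K},$ for $1\leq b\leq k$ and $0\leq i<z.$ Each of them takes at most $B^BR$ values.
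\item For every sunflower $\Sigma,$ the integer $\sum_{b=1}^kf_\Sigma(x_b).$ There are at most $8^B$ sunflowers. Each of these integers takes at most $C_1kR^2$ values, where $C_1$ depends only on the finitely many forms $f_\Sigma.$
\end{enumerate}
Let $U$ be a largest class. Then
$$|U|\geq\frac{R^{kB}}{(B^BR)^{kz}\,(C_1kR^2)^{8^B}}\geq R^{k(B-z)}\,2^{-O(k)}\geq M^{B-z}\,2^{-O(k)},$$
with implied constants depending only on $\ell,g,h.$

Suppose $u^1,u^2,u^3\in U$ fit the sunflower $\Sigma.$ For each $b$ their rows $x^1_b,x^2_b,x^3_b$ fit $\Sigma$ as well, and by (1) these rows lie in one coset of $\Lambda.$ By (2),
$$\sum_{b=1}^k\bigl(f_\Sigma(x^2_b)+f_\Sigma(x^3_b)-2f_\Sigma(x^1_b)\bigr)=0.$$
By Lemma~\ref{formlemma} every term is nonnegative, so every term is $0.$ The same lemma gives $x^1_b=x^2_b=x^3_b$ for all $b.$
\end{proof}

\section{The construction}
\label{constructionsection}

\begin{Proposition}
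\label{liftprop}
Let $C$ be the constant of Proposition~\ref{outerprop}. Assume that $\ell^{N_0}\geq B$ and that there is a $(g,N_0)$-system of size $M\geq 2$ over $\ef_\ell.$ Then
$$m_\ell\bigl(h,\ (B-z')N_0+h\bigr)\geq M^{B-z}\,2^{-C\sqrt{\log_2M}}.$$
\end{Proposition}

\begin{proof}
Let $(\varphi_\omega)_{\omega\in\Omega}$ be the given system, and choose $U\subseteq\Omega^\BB$ as in Proposition~\ref{outerprop}. Identify $\ef_\ell^{N_0}$ with the field $E$ of order $\ell^{N_0},$ and choose distinct elements $\alpha_K\in E$ for $K\in\BB.$ For $u\in U$ define an $\ef_\ell$-linear map $H_u:V\to V\oplus E^{B-z'}$ by
$$H_u(s)=\Bigl(s,\ \Bigl(\sum_{K\in\BB}\alpha_K^{\,i}\,\varphi_{u_K}(\pi_K(s))\Bigr)_{0\leq i<B-z'}\Bigr),$$
where $0^0=1.$ The target has dimension $(B-z')N_0+h$ over $\ef_\ell.$ It remains to show that the $H_u$ form a system.

Assume that
$$H_{u^1}(s_1)+\dots+H_{u^j}(s_j)=0$$
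with $1\leq j\leq 3,$ distinct $u^1,\dots,u^j\in U$ and nonzero $s_1,\dots,s_j\in V.$ The first component shows that $s_1+\dots+s_j=0.$ Hence $j\geq 2,$ and all the $s_b$ lie in some $2$-dimensional subspace $L$ of $V.$ For $K\in\BB$ put
$$y_K=\sum_{b=1}^j\varphi_{u^b_K}(\pi_K(s_b))\in E.$$
If $K\supseteq L,$ then $y_K=0.$ So at most $B-z'$ of the $y_K$ are nonzero. The remaining components of the relation say that
$$\sum_{K\in\BB}\alpha_K^{\,i}\,y_K=0\qquad\mbox{for }0\leq i<B-z'.$$
By the Vandermonde determinant, $y_K=0$ for every $K\in\BB.$

Let $b\neq c$ and $K\notin Z(s_b)\cup Z(s_c).$ Then $\pi_K(s_b)$ and $\pi_K(s_c)$ are nonzero. Apply Lemma~\ref{innerlemma} to the equation $y_K=0,$ taking the third vector to be $0$ if $j=2.$ This gives
\begin{equation}
\label{agree}
u^b_K=u^c_K\qquad\mbox{for all }K\notin Z(s_b)\cup Z(s_c).
\end{equation}

If $j=2,$ then $s_2=-s_1$ and $Z(s_1)=Z(s_2)=:Z.$ By~(\ref{agree}) the tuples $u^1,u^2,u^2$ fit the sunflower $(Z,Z,Z).$ If $j=3,$ then by~(\ref{agree}) and Lemma~\ref{sunflowerlemma} the tuples $u^1,u^2,u^3$ fit the sunflower $(Z(s_1),Z(s_2),Z(s_3)).$ In both cases the choice of $U$ gives $u^1=u^2,$ a contradiction.
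\end{proof}

\begin{Example}
Let $\ell=2,$ $g=2$ and $h=3.$ Then $\BB$ is the point set of the Fano plane, so $B=7,$ $z=1$ and $z'=0.$ Each coordinate of the code over $\ef_8$ is labelled by seven coordinates of a quaternary code. The outer code imposes one parity check over the integers on these labels, together with the sphere conditions. The redundancy grows by a factor $7$ and the length is raised to the power $6-o(1).$ The exponent is $\frac67\beta.$
\end{Example}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{lifttheorem}]
The first inequality follows from~(\ref{monotone}). For the second, apply Proposition~\ref{liftprop} with $M=m_\ell(g,N_0),$ where $N_0$ runs through a sequence along which $(\log_\ell M)/N_0$ tends to $\gamma_\ell(g).$ As $M\leq\ell^{N_0},$ the loss in the logarithm of the size is $O(\sqrt{N_0}).$ Therefore
$$\gamma_\ell(h)\geq\frac{B-z}{B-z'}\,\gamma_\ell(g).$$
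Lemma~\ref{countlemma}, with $a=q/Q,$ gives the stated factor. The last inequality holds because
$$(Q+1)(q-\ell)-Q(q+q/Q-\ell-1)=Q-\ell\geq 0.\qedhere$$
\end{proof}

Corollary~\ref{primecor} is the case $\ell=p,$ $g=1,$ since a $(1,N)$-system over $\ef_p$ is a cap in $\PG(N-1,p).$

\begin{proof}[Proof of Theorems~\ref{maintheorem} and~\ref{geomtheorem}]
For $h=2$ we have $\lambda_4=\beta,$ and Proposition~\ref{quatprop} applies. Let $h\geq 3,$ and take $\ell=2,$ $g=2.$ Then $a=q/4,$ and Lemma~\ref{countlemma} gives
$$\frac{B-z}{B-z'}=\frac{q-2}{\frac54q-3}=\frac{4(q-2)}{5q-12}>\frac45 .$$
For large $N$ put $N_0=\lfloor(N-h)/(B-z')\rfloor$ and $M=m_2(2,N_0).$ By Proposition~\ref{quatprop} and~(\ref{monotone}),
$$\beta N_0-O(\sqrt{N_0})\leq\log_2M\leq N_0.$$
Proposition~\ref{liftprop} now yields
$$\log_2m_2(h,N)\geq(B-z)\beta N_0-O(\sqrt{N_0})=\lambda_qN-O(\sqrt N),$$
with implied constants depending only on $q.$
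\end{proof}

\begin{proof}[Proof of Corollary~\ref{quantcor}]
We use the standard correspondence~\cite{KKKS}. Let $J$ be the matrix of a nondegenerate alternating form on $\ef_2^{2t},$ and give $(\ef_2^{2t})^n$ the sum of $n$ copies of this form. A self-orthogonal subspace of binary dimension at most $N,$ whose dual has no nonzero word of weight less than $4,$ defines a pure stabilizer code of distance at least $4$ on $n$ qudits of dimension $2^t,$ with $n-k\leq N/t.$

Take a $(2t,N)$-system from Theorem~\ref{maintheorem} and regard each $H_i$ as an $(N,2t)$-matrix. The matrices $G_i=H_iJH_i^{T}$ are alternating, so they span a binary space of dimension at most $\binom N2.$ Their sum is therefore equal to the sum of at most $\binom N2$ of them. Delete those indices. The remaining $G_i$ add up to $0,$ which means that the rows of the matrix formed by the remaining $H_i$ span a self-orthogonal space. Its dual consists of the words $(s_i)$ with $\sum_iH_iJs_i=0.$ As $J$ is invertible, the dual has no nonzero word of weight less than $4.$ The length satisfies
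$$n\geq 2^{\lambda_qN-C_q\sqrt N}-\binom N2,$$
and hence $N/t\leq(1/\lambda_q+o(1))\log_{2^t}n.$
\end{proof}

Two questions remain open. For $q\geq 8$ we only know that the additive exponent lies between $\lambda_q$ and $\beta.$ Also, we have shown that additive codes are longer than the known linear codes, and not that linear codes of the same exponent are impossible. Theorem~\ref{maintheorem} does restrict the way such an impossibility could be proved: an argument which bounds the exponent of caps over $\ef_{2^h}$ by a number below $\lambda_q$ must use linearity over a field larger than $\ef_2.$

\end{document}
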